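\documentclass[12pt,reqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\def\Enn{{\mathbb{N}}}
\def\Zee{{\mathbb{Z}}}
\def\der{\Rightarrow^*}
\def\Low{\operatorname{Low}}
\def\High{\operatorname{High}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{openproblem}[theorem]{Open Problem}

\begin{document}

\title{When Is a Context-Free Set an Additive Basis?\\
A Local--Global Principle and an Ackermann Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rajasekaran, Shallit, \& Smith used automata to show that the binary palindromes form an additive basis, and Bell, Hare, \& Shallit determined which automatic sets are additive bases. We solve the problem for every set $S$ whose base-$k$ representations form a context-free language, or even a multiple context-free language. Such a set is an asymptotic basis if and only if $\gcd S=1$, the leading digits of its elements accumulate at an irrational real number, and the trailing digits accumulate at an irrational $k$-adic integer. These conditions are decidable.

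For context-free sets we also find the number of summands needed to represent the integers up to $X$, up to a constant factor. It is either bounded or has the order of one of the functions $\log X$, $\log\log X$, $\log^*X$, $\log^{**}X,\ldots$ of the inverse Ackermann hierarchy. Every case occurs in every base, and the case can be computed from a grammar.
\end{abstract}

\section{Introduction}

A set $S$ of positive integers is an {\it additive basis} if, for some $h$, every positive integer is a sum of at most $h$ elements of $S$. It is an {\it asymptotic basis} if this holds with finitely many exceptions. Recognizing bases is the basic task of additive number theory \cite{Nathanson}. In this paper we carry it out for all sets whose base-$k$ representations are generated by a context-free grammar.

The best-studied sets of this kind are the palindromes. Banks \cite{Banks} showed that the decimal palindromes form a basis of order at most $49$. Cilleruelo, Luca, \& Baxter \cite{CLB} obtained order $3$ in all bases $k\geq5$, and Rajasekaran, Shallit, \& Smith \cite{RSS} settled the bases $2$, $3$, and $4$. Zakharov \cite{Zakharov} proved that the sums of two palindromes have density zero. There are now also theorems of Waring type for binary squares \cite{MNRS}, for higher binary powers \cite{KSS}, for digitally balanced and totally balanced numbers \cite{BLS}, and for primitive Dyck words \cite{Kuriyama}. Each of these treats a particular language or family of languages.

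The closest general result is due to Bell, Hare, \& Shallit \cite{BHS}. Suppose the base-$k$ representations of $S$ form a {\it regular} language. They proved that $S$ is an asymptotic basis if and only if $\gcd S=1$ and $S$ is not sparse, where {\it sparse} means having $(\log X)^{O(1)}$ elements up to $X$. This does not reach the palindromes, even by approximation, since all their regular subsets are sparse \cite{BLS}. Nor does the decision procedure of \cite{RSS} extend to general context-free sets. As its authors explain, universality is undecidable for pushdown automata, and a single stack cannot check summands of very different lengths. To our knowledge, no criterion or algorithm for context-free sets was known.

The criterion of \cite{BHS} is in fact false for them. Consider $1$ together with the numbers whose binary representation is $1w0^{|w|}$ for some nonempty word $w$. This set has about $\sqrt X$ elements up to $X$. Yet, as we will see, the number of summands needed for the integers up to $X$ has order $\log\log X$. The obstruction is $2$-adic, and there is a similar obstruction in the real numbers. Our first theorem says that these two, together with the gcd, are the only ones. Our second says exactly how many summands an obstruction costs. The answer is an infinite hierarchy of growth rates, none of whose intermediate levels occurs for regular languages.

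In Section~\ref{problem} we state the results, and in Section~\ref{obstructions} we describe the obstructions. Section~\ref{positions} restates the construction of representations as a problem about covering digit positions. The local--global principle is proved in Section~\ref{proof1}. Section~\ref{level} defines the level of a grammar, and Section~\ref{proof2} shows that it governs the number of summands. Section~\ref{variations} contains examples, and Section~\ref{future} some open problems.

\section{The additive basis problem for languages}
\label{problem}

Fix a base $k\geq2$, and let $\Sigma_k=\{0,1,\ldots,k-1\}$. As in \cite{RSS}, we write $(N)_k$ for the canonical representation of $N$, most significant digit first, and $[w]_k$ for the value of a word $w$. The empty word is $\varepsilon$, the reversal of $w$ is $w^R$, and the $b$'th letter of $w$ is $w[b]$.

Throughout, $S$ is an infinite set of positive integers and $L=\{(s)_k : s\in S\}$. Implied constants may depend on $k$, $S$, and a grammar for $L$. The set $\langle S\rangle$ of all finite sums of elements of $S$, including $0$, contains all large multiples of $\gcd S$. We define $h_S(n)$ to be the least $h$ such that every $N\in\langle S\rangle$ with $N<k^n$ is a sum of at most $h$ elements of $S$.

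An infinite word is a {\it left limit} of $L$ if each of its prefixes is a prefix of a word of $L$. (These words form the {\it adherence} of $L$ \cite{BN}.) A {\it right limit} of $L$ is a left limit of $L^R$.

Our first theorem holds for the multiple context-free languages of Seki et al.~\cite{Seki}, whose definition is recalled in Section~\ref{proof1}. They include the context-free languages, and also languages such as $\{ww\}$ and $\{www\}$.

\begin{theorem}
\label{thm1}
Suppose $L$ is multiple context-free. Then the following are equivalent.
\begin{itemize}
\item[(a)] Every sufficiently large multiple of $\gcd S$ is a sum of a bounded number of elements of $S$.
\item[(b)] For some $h$, the sums of at most $h$ elements of $S$ have positive upper density.
\item[(c)] $L$ has a left limit that is not ultimately periodic, and a right limit that is not ultimately periodic.
\end{itemize}
Given a grammar for $L$, it is decidable whether these conditions hold.
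\end{theorem}

In arithmetic terms, (c) says that $\{s/k^m : s\in S,\ m\geq0\}$ has an irrational limit point in $\mathbb R$, and that $S$ has an irrational limit point in the ring $\Zee_k$ of $k$-adic integers.

\begin{corollary}
\label{decide}
Given a multiple context-free grammar for $L$, it is decidable whether $S$ is an asymptotic basis, and whether $S$ is an additive basis.
\end{corollary}

\begin{proof}
The first property means that (a) holds and $\gcd S=1$. The second means that (a) holds and $1\in S$. To compute $\gcd S$, find some $s\in S$. For each divisor $t$ of $s$, test whether $L$ meets the regular language of non-multiples of $t$. This test is effective \cite{Seki}.
\end{proof}

For the second theorem we need the fast-growing functions
$$F_0(t)=t+1,\qquad F_{j+1}(t)=F_j^{\,t}(t),$$
where the exponent denotes iteration. Thus $F_1(t)=2t$ and $F_2(t)=t2^t$. The {\it $j$-blocks} are the intervals $[t,F_j(t))$ with $t=1,F_j(1),F_j^2(1),\ldots$. Note that the $(j+1)$-block starting at $t$ is a union of exactly $t$ consecutive $j$-blocks. Let $\lambda_j(n)$ be the number of $j$-blocks meeting $[1,n]$, and put $\lambda_\infty(n)=1$. Then
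$$\lambda_0(n)=n,\qquad \lambda_1(n)=\lfloor\log_2n\rfloor+1,\qquad \lambda_2(n)=\Theta(\log^*n).$$
For finite $j$ we have $\lambda_j(n)\to\infty$, $\lambda_{j+1}\leq\lambda_j$, and $\lambda_{j+1}=o(\lambda_j)$.

\begin{theorem}
\label{thm2}
Suppose $L$ is context-free. Then there is a $j\in\{0,1,2,\ldots\}\cup\{\infty\}$, computable from a grammar for $L$, such that
$$h_S(n)=\Theta(\lambda_j(n)).$$
In every base, every value of $j$ occurs for some set $S$ containing $1$.
\end{theorem}

Since $n$ counts digits, the cases $j=0,1,2$ are the rates $\log X$, $\log\log X$, $\log^*X$ of the abstract.

\section{Two obstructions}
\label{obstructions}

The necessity of condition (c) needs no hypothesis on $L$.

\begin{proposition}
\label{necessary}
If $L$ has only countably many left limits, or only countably many right limits, then for every $h$ the sums of at most $h$ elements of $S$ have density zero.
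\end{proposition}

\begin{proof}
Suppose there are countably many right limits, and let $K$ be the closure of $S\cup\{0\}$ in $\Zee_k$. The digits of any point of $K$ outside $S\cup\{0\}$ form a right limit, so $K$ is countable. The $h$-fold sumset of $K$ is countable and compact, and hence has Haar measure zero. By compactness, the proportion of residue classes modulo $k^m$ that it meets tends to $0$ as $m\to\infty$. The claim follows.

Suppose there are countably many left limits, and let $K$ be the closure of $\{s/k^m : s\in S,\ m\geq0\}\cap[0,1]$ in $\mathbb R$. Each point of $K$ is $0$, or some $s/k^m$, or $k^{-m}$ times a number $0.\xi$ with $\xi$ a left limit. So the $h$-fold sumset $K'$ of $K$ is compact and countable. If $N<k^n$ is a sum of at most $h$ elements of $S$, then $N/k^n\in K'$. The measure of the $k^{-n}$-neighborhood of $K'$ tends to $0$, so there are $o(k^n)$ such $N$.
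\end{proof}

\section{Restating the problem in terms of digit positions}
\label{positions}

To build representations, we look for digit positions that can be switched on and off independently using few summands.

\begin{definition}
Let $Q,h,n$ be positive integers. A set $I\subseteq\mathbb R$ is {\it $(Q,h,n)$-covered} if there are a finite set $P\subseteq\Enn$ and an integer $c$ such that
\begin{itemize}
\item[(i)] every point of $I$ is within distance $Q$ of $P$; and
\item[(ii)] for each $P'\subseteq P$, the number $c+Q\sum_{i\in P'}k^i$ is a sum of at most $h$ elements of $S$, each with at most $n$ digits.
\end{itemize}
\end{definition}

By repeating summands, a $(Q,h,n)$-covered set is $(tQ,th,n)$-covered for every $t\geq1$. So we may always replace $Q$ by a constant multiple of itself. Also, the union of a $(Q,h,n)$-covered set and a $(Q,h',n)$-covered set is $(Q,h+h',n)$-covered.

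Let $\lambda\geq1$ be a nondecreasing function. We say that $\Low(\lambda)$ holds if there are constants $Q$ and $0<\eta<1$ such that $[0,\eta n]$ is $(Q,O(\lambda(n)),n)$-covered for all large $n$. We define $\High(\lambda)$ in the same way, using the interval $[(1-\eta)n,n]$.

\begin{lemma}
\label{assemble}
Suppose the lengths of the words of $L$ have bounded gaps. Then $h_S(n)=O(n)$. If $\Low(\lambda)$ and $\High(\lambda)$ both hold, then $h_S(n)=O(\lambda(n))$.
\end{lemma}

\begin{proof}
The hypothesis on lengths says that, for every $x\geq\min S$, some $s\in S$ satisfies $s\leq x=O(s)$. Choose $N_0$ such that $\langle S\rangle$ contains all multiples of $\gcd S$ from $N_0$ on. Starting with a large $N\in\langle S\rangle$, repeatedly subtract the largest element of $S$ that leaves a remainder at least $N_0$. The excess over $N_0$ decreases geometrically, so after $O(\log N)$ steps we reach a bounded element of $\langle S\rangle$. This proves the first claim.

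For the second, take the same $Q$ and $\eta$ in both hypotheses. Apply $\High(\lambda)$ at $n_0=n$ and at $n_{i+1}=\lceil(1-\eta)n_i\rceil$, stopping when $n_i\leq\eta n$. This takes $O(1)$ steps. Together with $\Low(\lambda)$, it shows that $[0,n]$ is $(Q,O(\lambda(n)),n)$-covered, by a set $P$ say.

For each integer $m\in[Q,n)$ there is an $i\in P$ with $0\leq m-i\leq2Q$. Hence every multiple of $k^Q$ in $[0,k^n)$ has the form $\sum_{i\in P}d_ik^i$ with $0\leq d_i<k^{2Q+1}$, and so is a sum of $k^{2Q+1}$ numbers $\sum_{i\in P'}k^i$. Put $D=Qk^Q$. We conclude that there are integers $c_n$, and a nondecreasing function $H(n)=O(\lambda(n))$, with the following property for large $n$:
\begin{equation}
\label{progression}
\begin{gathered}
\text{if $D\mid M$ and $0\leq M<k^n$, then $c_n+M$ is a sum of}\\
\text{at most $H(n)$ elements of $S$, each less than $k^n$.}
\end{gathered}
\end{equation}
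In particular, $c_n\in\langle S\rangle$ and $c_n\leq H(n)k^n$.

Now let $N\in\langle S\rangle$ be large, and take the largest $n$ with $(H(n)+1)k^n\leq N$. The image of $\langle S\rangle$ modulo $D$ is a group. So there is a bounded $\rho\in\langle S\rangle$ for which $M=N-c_n-\rho$ is divisible by $D$. By the choice of $n$, we have $M\geq0$ and $M=O(H(n+1)k^n)$. Choose $s\in S$ with $Ds\leq k^n=O(s)$. Subtracting $Ds$ from $M$ a total of $O(H(n+1))$ times brings it into $[0,k^n)$, where \eqref{progression} applies. Thus $N$ is a sum of $O(\lambda(n+1))$ elements of $S$. Since $N$ has at least $n+1$ digits, we are done.
\end{proof}

A {\it pattern} is a family of words
$$W(e)=c_0\,B_1(e)\,c_1\cdots B_r(e)\,c_r,\qquad e=e_1\cdots e_m\in\{0,1\}^*,$$
of the following form. We have $r\geq1$, and the $c_l$ are fixed words. For each $l$ there are words $g_l(0),g_l(1)$ of the same length $a_l\geq1$ such that $B_l(e)$ is either always $g_l(e_1)\cdots g_l(e_m)$ or always $g_l(e_m)\cdots g_l(e_1)$. The pattern is {\it left-rich} if $g_1(0)\neq g_1(1)$, and {\it right-rich} if $g_r(0)\neq g_r(1)$.

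The next proof isolates one block by combining words of several lengths. This is the Vandermonde idea used for binary powers by Kane, Sanna, \& Shallit \cite{KSS}.

\begin{lemma}
\label{pattern}
If $L$ contains a left-rich pattern, then $\High(1)$ holds. If $L$ contains a right-rich pattern, then $\Low(1)$ holds.
\end{lemma}

\begin{proof}
For $e$ of length $m$, let $\pi_l(i)$ be the number of letters of $W(e)$ to the right of the factor $g_l(e_i)$. Put
$$\delta_l=[g_l(1)]_k-[g_l(0)]_k,\qquad V_l(e)=\delta_l\sum_{1\leq i\leq m}e_ik^{\pi_l(i)}.$$
Padding $e$ with $t$ zeros on each side increases $\pi_l(i)$ by $t(a_l+2a_{l+1}+\cdots+2a_r)$. Therefore
$$[W(0^te0^t)]_k=[W(0^{m+2t})]_k+\sum_l q_l^{\,t}\,V_l(e),\qquad q_l=k^{a_l+2a_{l+1}+\cdots+2a_r},$$
and $q_1>q_2>\cdots>q_r$.

Fix $l$ with $\delta_l\neq0$. Let $f(z)=\sum_{t<r}\rho_tz^t=\pm\prod_{l'\neq l}(z-q_{l'})$, with the sign chosen to make $Q=f(q_l)\delta_l$ positive. If $\overline e$ is the bitwise complement of $e$, then $V_{l'}(\overline e)=V_{l'}(1^m)-V_{l'}(e)$ for every $l'$. Take $\rho_t$ copies of $[W(0^te0^t)]_k$ when $\rho_t>0$, and $-\rho_t$ copies of $[W(0^t\overline e0^t)]_k$ when $\rho_t<0$. This is a bounded number of elements of $S$, and their sum is
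$$c+\sum_{l'}f(q_{l'})V_{l'}(e)=c+Q\sum_ie_ik^{\pi_l(i)},$$
where $c$ depends on $m$ but not on $e$.

Given $n$, choose the largest $m$ with $|W(0^{m+2r})|\leq n$. Then $m=\Theta(n)$ and $|W(e)|=n-O(1)$. The numbers $\pi_l(i)$ form a progression with $m$ terms and difference $a_l$. Its largest term is $n-O(1)$ if $l=1$, and its least term is $O(1)$ if $l=r$. Both claims follow.
\end{proof}

\section{Proving Theorem~\ref{thm1}}
\label{proof1}

It remains to produce a rich pattern from a single aperiodic limit. The strong form of the pumping lemma fails for multiple context-free languages \cite{Kanazawa}, so we work directly with derivation trees.

\subsection{Sides and loops}

Standard transformations \cite{Seki,Kallmeyer} put a multiple context-free grammar for $L$ effectively into the following form, which may be taken as the definition. Each variable $A$ has a dimension $r\geq1$ and generates $r$-tuples of nonempty words. The start variable has dimension $1$. A rule either lets a variable of dimension $1$ generate a letter, or has the form
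$$A(\alpha_1,\ldots,\alpha_r)\leftarrow B(X_1,\ldots,X_s),\ C(Y_1,\ldots,Y_t).$$
Here the $\alpha_i$ are nonempty, and $\alpha_1\cdots\alpha_r$ is a shuffle of $X_1\cdots X_s$ and $Y_1\cdots Y_t$. The rule says that substituting tuples generated by $B$ and $C$ gives a tuple generated by $A$. We assume that no variable is useless. Reversing all rules and tuples gives a grammar for $L^R$.

A derivation tree of a word $w$ is a binary tree whose leaves correspond to the positions of $w$. A node with a label of dimension $r$ gives a factorization
\begin{equation}
\label{factorization}
w=y_0x_1y_1\cdots x_ry_r,
\end{equation}
where $(x_1,\ldots,x_r)$ is the tuple generated at that node. The node has two {\it sides}: the inside, with {\it pieces} $x_1,\ldots,x_r$, and the outside, with pieces $y_0,\ldots,y_r$. We also regard a side as a set of positions. Any two sides of one tree are nested, or disjoint, or have disjoint complements. The {\it kind} of a side consists of the label of its node and the choice of inside or outside.

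A {\it loop} is a partial derivation tree whose root and single unexpanded leaf have the same label. It transforms the inside pieces at the leaf into the inside pieces at the root. It also transforms the outside pieces at the root into the outside pieces at the leaf. So, for either kind, and after renumbering the pieces from $1$, the loop acts as a map
$$\sigma(X_1,\ldots,X_q)=(\sigma_1,\ldots,\sigma_q),$$
where $\sigma_1\cdots\sigma_q$ consists of letters together with $X_1,\ldots,X_q$, once each and in order. Loops of one kind can be composed. Since a loop can be inserted into a tree, applying it to the pieces of a side of its kind, and leaving the opposite pieces alone, again gives a word of $L$. If two sides of the same kind in one tree are nested, then a loop carries the smaller to the larger.

The {\it flow} of $\sigma$ is the map $f$ such that $X_i$ occurs in $\sigma_{f(i)}$. A {\it type} consists of a kind, a map $f$ with $f\circ f=f$, and an index $\gamma$. A loop has this type if it has that kind and flow, $\sigma_i=X_i$ for $i<\gamma$, and $\sigma_\gamma$ begins with $X_\gamma$. The loops of a type are closed under composition.

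Consider a type that has a loop, and fix one such loop $\tau$. Call the index $i$, and the symbol $X_i$, {\it persistent} if $f(i)=i$. Let $\sigma$ be any loop of the type. If $i$ is not persistent, then $\sigma_i$ consists of letters only. If $i$ is persistent, then $X_i$ is the only persistent symbol in $\sigma_i$. Now restrict attention to tuples whose non-persistent entries are the words $\tau_i$. The map $\tau\circ\sigma$ preserves those entries, and acts on the persistent ones by
\begin{equation}
\label{pump}
X_i\mapsto u_i(\sigma)\,X_i\,v_i(\sigma),
\end{equation}
for certain words $u_i(\sigma),v_i(\sigma)$. These words are empty for $i<\gamma$, and so is $u_\gamma(\sigma)$. Write $v(\sigma)=v_\gamma(\sigma)$. We call the type {\it rich} if the words $v(\sigma)$ do not all commute. Recall that pairwise commuting words are powers of a single word \cite[Prop.~1.3.2]{Lothaire}.

\subsection{From limits to patterns}

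\begin{lemma}
\label{dichotomy}
\leavevmode
\begin{itemize}
\item[(a)] If some type is rich, then $L$ contains a left-rich pattern, and has uncountably many left limits.
\item[(b)] If no type is rich, then every left limit of $L$ is ultimately periodic.
\item[(c)] It is decidable whether some type is rich.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose $v(\sigma)$ and $v(\sigma')$ do not commute. Let $\psi_0$ and $\psi_1$ be the composites of $\tau\circ\sigma$ and $\tau\circ\sigma'$ in the two possible orders. Take any side of the given kind, and apply $\tau$, then $\psi_{e_1},\ldots,\psi_{e_m}$. By \eqref{pump}, the resulting words of $L$ form a pattern, once empty blocks are discarded. Its first block is built from the distinct words $v(\sigma)v(\sigma')$ and $v(\sigma')v(\sigma)$, so it is left-rich. For a left-rich pattern, all the infinite words $c_0g_1(e_1)g_1(e_2)\cdots$ are left limits, and they are distinct.

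\medskip

(b) Let $\xi$ be a left limit. For each $n$ choose a derivation tree $T_n$ of a word of $L$ that begins with the first $n$ letters of $\xi$. Fix a nonprincipal ultrafilter on $\Enn$, and interpret ``almost all $n$'' with respect to it. A {\it cut} is a choice of a side $\Pi_n$ of $T_n$ for almost all $n$. Its {\it trace} is the set of $i\geq1$ that lie in $\Pi_n$ for almost all $n$. Every side is a union of boundedly many intervals, so every trace is finite or cofinite. Opposite sides give complementary traces, and two finite traces are nested or disjoint.

{\it Step 1: an infinite chain of finite traces.} Say that two positions are equivalent if some finite trace contains both. This relation is reflexive, by considering leaves, and transitive, because finite traces that meet are nested. Given three positions, the three corresponding leaves of $T_n$ are separated by three sides that partition the word. Exactly one of the resulting three traces is cofinite, and its complement is a finite trace containing two of the positions. So there are at most two equivalence classes, and one is infinite. The finite traces containing a fixed element of that class are nested and have unbounded size. We obtain cuts $\Pi^1,\Pi^2,\ldots$ with finite traces $R_1\subsetneq R_2\subsetneq\cdots$, all nonempty.

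{\it Step 2: making the chain homogeneous.} Each cut has one kind for almost all $n$. Each division point in \eqref{factorization} has a limit in $\Enn\cup\{\infty\}$ along the ultrafilter. Passing to a subsequence of the cuts, we may assume that they all have the same kind, and that each of these limits is either a finite constant or tends to $\infty$ with $m$. Choose $i_0\in\bigcup_mR_m$ larger than all the finite constants. After discarding finitely many cuts, $i_0$ lies in every $R_m$ and precedes all the remaining division points.

Thus $i_0$ lies in the same piece of every $\Pi^m$, say piece $\gamma$, and the division points before $i_0$ do not depend on $m$. Since $R_m$ is finite, this piece ends at a finite position $t_m$, and $t_m\to\infty$.

For $m<m'$ and almost all $n$, the sides $\Pi^m_n$ and $\Pi^{m'}_n$ meet, their complements meet, and the second is not contained in the first. So $\Pi^m_n\subset\Pi^{m'}_n$, and a loop of $T_n$ carries one to the other. Its flow is the same for almost all $n$. By Ramsey's theorem we may assume that this flow $f$ is independent of $m$ and $m'$, and then $f\circ f=f$. The two nodes have the same division points before $i_0$, and their inside pieces are nonempty. Hence the loop fixes the pieces before piece $\gamma$, and its component $\gamma$ begins with $X_\gamma$. So all these loops have a single type.

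{\it Step 3: periodicity.} Fix $m\geq3$. Choose $n\geq t_m$ for which the statements above hold for the cuts $\Pi^1,\Pi^2,\Pi^m$. Let $\sigma'$ carry $\Pi^1_n$ to $\Pi^2_n$, let $\sigma''$ carry $\Pi^2_n$ to $\Pi^m_n$, and put $\sigma=\sigma''\circ\sigma'$. Whatever tuple $\sigma'$ is applied to, the non-persistent entries of the result are the corresponding pieces of $\Pi^2_n$. The word that $\sigma''$ appends to entry $\gamma$ depends only on those entries. So it is the word appended in $T_n$, namely $\xi[t_2+1]\cdots\xi[t_m]$. This word is therefore a factor of $v(\sigma)$.

As the type is not rich, all its words $v(\sigma)$ are powers of one word $z$. Letting $m\to\infty$, we see that $\xi$ has period $|z|$ beyond position $t_2$.

\medskip

(c) Let $\varphi$ be a morphism from $\Sigma_k^*$ to a finite monoid that recognizes $\{\varepsilon\}$. A derivation tree with at most one unexpanded leaf defines a tuple of words over the letters and the $X_i$. Replace each maximal factor of letters by its image under $\varphi$. Only finitely many objects arise in this way. We can list them, each with a witnessing tree, by closing under the rules of the grammar. The object attached to a loop $\sigma$ determines its types and, once $\tau$ is fixed, the value $\varphi(v(\sigma))$.

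So for each type we can find a loop $\tau$, if there is one, and then a nonempty $v(\sigma)$, if there is one. Let $z$ be the primitive root of that word. The type is rich exactly when some $v(\sigma')$ lies outside $z^*$. We test this by choosing $\varphi$ to recognize $z^*$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Clearly (a) implies (b). There are only countably many ultimately periodic words, so (b) implies (c) by Proposition~\ref{necessary}.

Assume (c), and apply Lemma~\ref{dichotomy} to $L$ and $L^R$. We find that $L$ contains a left-rich pattern and a right-rich pattern. In particular, its lengths have bounded gaps. Lemmas~\ref{pattern} and~\ref{assemble} now show that $h_S$ is bounded, which gives (a).

Finally, by Lemma~\ref{dichotomy}, condition (c) holds exactly when the grammar and its reversal each have a rich type, and this is decidable.
\end{proof}

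\section{The level of a grammar}
\label{level}

From now on $L$ is generated by a context-free grammar $G$ in Chomsky normal form, with start variable $Z$ and no useless variables. The reversed grammar is $G^R$, and $L(A)$ is the language generated by $A$. Lower-case letters in derivations stand for terminal words.

A loop at $A$ is now a derivation $A\der uAv$, which we denote by $(u,v)$. We call $u$ its {\it left part} and $v$ its {\it right part}. Ginsburg \& Spanier \cite{GS} used the commutation of left and right parts to characterize the bounded context-free languages. We need a finer classification.

\begin{definition}
The grammar $G$ is {\it left-rich} if, for some variable $A$, either the left parts of the loops at $A$ do not all commute, or the right parts of those loops at $A$ with empty left part do not all commute. In this case we put $\ell(G)=\ell^*(G)=\infty$. If $G$ is not left-rich, we make the following definitions.
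\begin{itemize}
\item A variable is {\it noisy} if the right parts of its loops do not all commute.
\item A {\it chain} of length $j$ is a sequence of variables $A_1,\ldots,A_j$ such that $A_1$ is noisy and, for each $i<j$, there is a derivation $A_{i+1}\der uA_{i+1}vA_iv'$.
\item $\ell(A)$ is the greatest length of a chain whose last member is reachable from $A$ (possibly $A$ itself), or $0$ if there is none. We put $\ell(G)=\ell(Z)$.
\item A variable $A$ is {\it free} if, for some fixed $x$, there are infinitely many $y$ with $Z\der xAy$.
\item $\ell^*(G)=\ell(G)$ if some noisy variable is free, and $\ell^*(G)=0$ otherwise.
\end{itemize}
The {\it level} of $G$ is $\min(\ell^*(G),\ell(G^R))$.
\end{definition}

We will show that the level is the number $j$ of Theorem~\ref{thm2}. The asymmetry in the definition has a simple cause. A short summand can alter the trailing digits of a number, but only a long one can alter its leading digits.

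Composing two loops $(u,v)$ and $(u',v')$ in both orders gives the loops $(uu',v'v)$ and $(u'u,vv')$. This has two consequences. First, if $G$ is left-rich then $L$ contains a left-rich pattern. Second, if $G$ is not left-rich, then every noisy variable has loops
\begin{equation}
\label{noisy}
(u,v_0),\ (u,v_1)\qquad\text{with } |v_0|=|v_1| \text{ and } v_0\neq v_1.
\end{equation}

For the rest of this section assume that $G$ is not left-rich. Since commuting words are powers of a common word, there is an integer $p\geq1$ that is a period of
\begin{itemize}
\item[(P1)] the left part of every loop;
\item[(P2)] the right part of every loop with empty left part; and
\item[(P3)] the right part of every loop at a variable that is not noisy.
\end{itemize}
A {\it break} of a word $w$ is a position $b$ with $1\leq b\leq|w|-p$ and $w[b]\neq w[b+p]$. The words in (P1)--(P3), and their factors, have no breaks.

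Each step down a path in a derivation tree {\it emits} a nonempty word to the left or to the right, namely the word generated by the child not taken. Every path splits into $O(1)$ loops and $O(1)$ single steps: jump to the last occurrence of the current variable, take one step, and repeat.

We say that $B$ is {\it below} $A$ if $B$ is reachable from $A$ but not conversely. We call $A$ {\it branching} if there is a derivation $A\der xAyAz$.

\begin{lemma}
\label{branching}
If $A$ is branching, then no word of $L(A)$ has a break. In any chain, $A_i$ is below $A_{i+1}$. In particular, $\ell(G)$ is finite.
\end{lemma}

\begin{proof}
If $A\der xAyAz$ and $w\in L(A)$, then $(xwy,z)$ is a loop, so $w$ has no breaks by (P1). There are at most $k^p$ words of each length without breaks. By \eqref{noisy}, a noisy variable generates arbitrarily many words of a common length. So no noisy variable is reachable from a branching one. If $A_{i+1}$ were reachable from $A_i$ in a chain, then $A_{i+1}$ would be branching and would reach $A_1$, a contradiction.
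\end{proof}

\begin{lemma}
\label{free}
It is decidable whether a variable $B$ is free. If it is not, then $|y|=O(|x|+1)$ whenever $Z\der xBy$.
\end{lemma}

\begin{proof}
Suppose some path from $Z$ to $B$ contains a nontrivial loop with empty left part, or a step that emits to the right from a variable with an infinite language. Then $B$ is free. Whether such a path exists is a reachability question in a finite graph.

Suppose there is no such path, and consider the path in a derivation $Z\der xBy$. At most $|x|$ steps emit to the left, so the other steps form at most $|x|+1$ runs. No variable repeats within a run, and each of its steps emits a word of bounded length. Hence $|y|=O(|x|+1)$, and $B$ is not free.
\end{proof}

The level is computable for every grammar. Indeed, the sets of left and right parts in the definition are effectively context-free. To test whether the words of such a set commute, find a nonempty member, if there is one, take its primitive root $z$, and test inclusion in $z^*$. The relation defining chains is decidable because the sentential forms derived from a variable form a context-free language. Lemmas~\ref{branching} and~\ref{free} do the rest.

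\section{Proving Theorem~\ref{thm2}}
\label{proof2}

\subsection{The lower bound}

We attach weights to digit positions so that the breaks of an element of $S$ have bounded total weight, while those of a typical integer do not. Put $\omega_0(b)=1$ for all integers $b\geq1$, and
$$\omega_{j+1}(b)=\omega_j(b)/t,\qquad\text{where the $(j+1)$-block containing $b$ starts at $t$}.$$
These weights are a version of the repeated averages on Schreier families from Banach space theory \cite{AA,AMT}. Write $\omega_j(E)=\sum_{b\in E}\omega_j(b)$. Each $\omega_j$ is nonincreasing, and $\omega_{j+1}\leq\omega_j\leq1$. By induction, every $j$-block has $\omega_j$-weight exactly $1$. Hence
\begin{equation}
\label{total}
\sum_{b\leq n}\omega_j(b)\geq\lambda_j(n)-1.
\end{equation}
Furthermore, if every element of $E$ is at least $m\geq1$, then
\begin{equation}
\label{key}
\omega_{j+1}(E)\leq1+\omega_j(E)/m.
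\end{equation}
This is because the $(j+1)$-block containing $m$ contributes at most $1$, and all later blocks start beyond $m$.

For a grammar that is not left-rich, let $\Omega_j(w)$ be the $\omega_j$-weight of the set of breaks of $w$. Since $\omega_j$ is nonincreasing, we have
\begin{equation}
\label{concat}
\Omega_j(xy)\leq\Omega_j(x)+\Omega_j(y)+p.
\end{equation}

\begin{lemma}
\label{weight}
If $G$ is not left-rich, then $\Omega_{\ell(A)}$ is bounded on $L(A)$, for every variable $A$.
\end{lemma}

\begin{proof}
By induction we may assume the result for the variables below $A$. By Lemma~\ref{branching} we may assume that $A$ is not branching. Put $j=\ell(A)$, and take a derivation tree of $w\in L(A)$. The nodes from whose labels $A$ is reachable form a path starting at the root. Let $A'$ be the label of its last node. Then $w=uxv$, where $A\der uA'v$, and $x$ is either a letter or a product of two words generated by variables below $A$. By induction and \eqref{concat}, we have $\Omega_j(x)=O(1)$.

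Since $A'\der u'Av'$ for some $u',v'$, the pair $(uu',v'v)$ is a loop at $A$. So $u$ has no breaks, by (P1). If $A$ is not noisy, then $v$ has no breaks either, by (P3), and we are done.

Suppose $A$ is noisy, so that $j\geq1$. At most $|u|$ steps of the path emit to the left. The other steps form at most $|u|+1$ runs. Split each run into $O(1)$ loops and $O(1)$ single steps. The loops emit words without breaks, by (P2). A single step emits a word generated by a variable $B$ below $A$, for which there is a derivation $A\der u_1Av_1Bv_2$. Any chain ending at a variable reachable from $B$ can therefore be extended by $A$. So $\ell(B)\leq j-1$. By induction and \eqref{concat},
$$\Omega_{j-1}(v)=O(|u|+1).$$
Inside $w$, the breaks of $v$ are moved to the right, to positions at least $|u|+1$. By \eqref{key}, their $\omega_j$-weight is $O(1)$. Hence $\Omega_j(w)=O(1)$.
\end{proof}

\begin{lemma}
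\label{notfree}
Suppose $G$ is not left-rich and no noisy variable is free. Then there is an $\eta>0$ such that each $w\in L$ has only $O(1)$ breaks $b\leq\eta|w|$.
\end{lemma}

\begin{proof}
A variable reachable from a free variable is free. So every free variable $B$ has $\ell(B)=0$, and by Lemma~\ref{weight} the words of $L(B)$ have $O(1)$ breaks.

Let $\eta>0$ be small, let $w\in L$ be long, and put $M=\lfloor\eta|w|\rfloor$. The prefix of $w$ of length $M$ is the product of the words emitted to the left along the path from the root to letter $M+1$. Split this path into $O(1)$ loops and $O(1)$ single steps. The left parts of the loops have no breaks. A word emitted to the left by a single step is generated by a variable $B$ with $Z\der xBy$, where $|x|\leq M$ and $|y|\geq|w|-M$. If $\eta$ is small enough, Lemma~\ref{free} forces $B$ to be free. So the prefix is a product of $O(1)$ words with $O(1)$ breaks each.
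\end{proof}

Breaks do not behave well under addition, because of carries. The next proof replaces their weight by a subadditive function.

\begin{proposition}
\label{lower}
If $G$ has finite level $j$, then $\lambda_j(n)=O(h_S(n))$.
\end{proposition}

\begin{proof}
One of the following three cases holds. In each, we take $p$ from the grammar named, and define a monotone function $\mu:\{0,\ldots,n-1\}\to[0,1]$.
\begin{itemize}
\item[(i)] $\ell(G^R)=j$. Put $\mu(i)=\omega_j(i+1)$.
\item[(ii)] $\ell(G)=j$. Put $\mu(i)=\omega_j(n-i)$.
\item[(iii)] $j=0$, and $G$ satisfies the hypotheses of Lemma~\ref{notfree}. Put $\mu(i)=1$ for $i\geq(1-\eta)n$, and $\mu(i)=0$ otherwise.
\end{itemize}
In every case $\lambda_j(n)=O(\sum_i\mu(i))$ for large $n$; in the first two this is \eqref{total}.

For $0\leq N<k^n$, let $a_i$ be the digit of $N$ with place value $k^i$, and let $a_i=0$ for $i<0$. Put
$$E(N)=\{0\leq i<n : a_i\neq a_{i-p}\},\qquad \mu(E(N))=\sum_{i\in E(N)}\mu(i).$$
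We claim that $\mu(E(s))=O(1)$ for all $s\in S$ with $s<k^n$. Let $w=(s)_k$. Apart from at most $2p$ values, each $i\in E(s)$ satisfies $p\leq i<|w|$. Then $i-p+1$ is a break of $w^R$, and $|w|-i$ is a break of $w$. In cases (i) and (ii) the claim follows from Lemma~\ref{weight}, because $i+1\geq i-p+1$ and $n-i\geq|w|-i$. In case (iii) it follows from Lemma~\ref{notfree}, because $i\geq(1-\eta)n$ implies $|w|-i\leq\eta|w|$.

Let $\|x\|$ be the distance from $x$ to the nearest integer, and define
$$\Phi(N)=\sum_{0\leq m<n}\mu(m)\left\|\frac{(k^p-1)N}{k^{m+1}}\right\|.$$
This function is subadditive. Since $(k^p-1)N=\sum_{i\geq0}(a_{i-p}-a_i)k^i$, the $m$'th distance is at most the sum of $k^{i-m}$ over those $i\in E(N)$ with $i\leq m$. As $\mu$ is monotone with values in $[0,1]$, we have $\sum_i|\mu(i+r)-\mu(i)|\leq r$. It follows that
$$\Phi(N)\leq\sum_{r\geq0}k^{-r}\sum_{\substack{i\in E(N)\\ i+r<n}}\mu(i+r)\leq\sum_{r\geq0}k^{-r}\bigl(\mu(E(N))+r\bigr)\leq2\mu(E(N))+2.$$
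So $\Phi$ is $O(1)$ on the elements of $S$ below $k^n$, and also on bounded nonnegative integers. Every $N\in[0,k^n)$ is an element of $\langle S\rangle$ plus a bounded nonnegative integer. Hence $\Phi(N)=O(h_S(n)+1)$.

On the other hand, $k^p-1$ is prime to $k$. As $N$ runs over $[0,k^n)$, the number $(k^p-1)N$ is therefore uniformly distributed modulo $k^{m+1}$, and the $m$'th distance has mean at least $2/9$. So some $N$ has $\Phi(N)\geq\frac29\sum_m\mu(m)$. Comparing the two bounds finishes the proof.
\end{proof}

\subsection{The upper bound}

Suppose $G$ is not left-rich, and fix a chain $A_1,\ldots,A_j$. Choose loops $(u,v_0)$ and $(u,v_1)$ at $A_1$ as in \eqref{noisy}. Put
$$\alpha=|u|,\qquad\beta=|v_0|,\qquad\theta=1+\frac{\beta}{2(\alpha+\beta)}.$$
Then $\theta>1$ and $\theta\alpha/(\alpha+\beta)<1$.

A {\it template} for $A$ is a word with some disjoint factors of length $\beta$ marked as {\it slots}, such that writing $v_0$ or $v_1$ in each slot, independently, always gives a word of $L(A)$. To place a template $T$ {\it at offset $s$} means to number its letters $s+1,\ldots,s+|T|$. It then {\it fills} a real number $y$ if every integer in $[y,\theta y]$ is the number of a letter in a slot.

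The next lemma says that a single template for $A_i$ can fill a sparse set of scales spread across a whole $i$-block.

\begin{lemma}
\label{template}
For $1\leq i\leq j$ there is a constant $K_i\geq3$ with the following property. Let $K\geq K_i$, and let $t\geq1$ be an integer. Let $Y$ be a nonempty subset of $[Kt,KF_i(t))$ in which any two elements differ by a factor of at least $K$. Let $s$ be an integer with $0\leq s\leq(\min Y)/K_i$. Then some template $T$ for $A_i$, placed at offset $s$, fills every element of $Y$ and satisfies $s+|T|\leq K_i\max Y$.
\end{lemma}

\begin{proof}
For $i=1$ we have $F_1(t)=2t$, so $Y=\{y\}$ with $y\geq K_1$. Fix $z\in L(A_1)$, and let $m=\lceil\theta y/(\alpha+\beta)\rceil$. Let $T$ be $u^mz$ followed by $m$ slots. The number of letters before the first slot, including the offset, is
$$s+\alpha m+|z|\leq\frac y{K_1}+\frac{\theta\alpha}{\alpha+\beta}\,y+\alpha+|z|.$$
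This is less than $y$ if $K_1$ is large enough. The last slot ends at $s+(\alpha+\beta)m+|z|$, which lies between $\theta y$ and $K_1y$ for large $K_1$.

Now assume the result for $i$. Fix a derivation $A_{i+1}\der u'A_{i+1}v'A_iv''$ and a word $z\in L(A_{i+1})$. Put $c=1+|u'zv'v''|$ and $K_{i+1}=K_i(K_i+c)$. Let $K,t,Y,s$ satisfy the hypotheses for $i+1$. The interval $[Kt,KF_{i+1}(t))$ is a union of $t$ intervals of the form $[Kt',KF_i(t'))$. These divide $Y$ into nonempty parts $Y_1<\cdots<Y_m$, where
$$m\leq t\leq(\min Y)/K_{i+1}.$$
For any templates $T_1,\ldots,T_m$ for $A_i$, the word
$$T=(u')^m\,z\,(v'T_1v'')(v'T_2v'')\cdots(v'T_mv'')$$
is a template for $A_{i+1}$. We choose the $T_l$ from left to right, so that $T_l$ fills $Y_l$ at the offset $s_l$ where it occurs. The inductive hypothesis allows this, provided that $s_l\leq(\min Y_l)/K_i$. For the first one,
$$s_1=s+m|u'|+|zv'|\leq c\,\frac{\min Y}{K_{i+1}}\leq\frac{\min Y_1}{K_i}.$$
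Once $T_l$ has been chosen, and $l<m$, we have
$$s_{l+1}\leq K_i\max Y_l+c\leq(K_i+c)\,\frac{\min Y_{l+1}}{K_{i+1}}=\frac{\min Y_{l+1}}{K_i}.$$
Finally, $s+|T|\leq K_i\max Y+c\leq K_{i+1}\max Y$.
\end{proof}

\begin{proposition}
\label{upper}
If $G$ has level $j$, then $h_S(n)=O(\lambda_j(n))$.
\end{proposition}

\begin{proof}
By the pumping lemma, the lengths of any infinite context-free language have bounded gaps. So Lemma~\ref{assemble} applies, and settles the case $j=0$. For $j\geq1$ it suffices to prove $\High(\lambda_i)$ for $i=\ell^*(G)$, and $\Low(\lambda_i)$ for $i=\ell(G^R)$. In both cases $i\geq j$, so $\lambda_i\leq\lambda_j$. When $i=\infty$, the required statement is Lemma~\ref{pattern}. So assume $1\leq i<\infty$.

We begin with a construction for any grammar that is not left-rich and has a chain $A_1,\ldots,A_i$. Fix a derivation $Z\der xA_ix'$. Put $K=K_i(|x|+1)$ and $\eta=1/(2K_i)$, and choose an integer $R$ with $\theta^R\geq K$. Sort the powers $y=\theta^r$ lying in $[K,\eta n]$ into classes, according to the $i$-block containing $y/K$ and the residue of $r$ modulo $R$. There are at most $R\lambda_i(n)$ classes. Lemma~\ref{template} applies to each class, with offset $|x|$, and gives a template $T$ with $|xT|\leq n/2$.

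We obtain $O(\lambda_i(n))$ templates $xTx'$ for $Z$, each of length at most $n$ when $n$ is large. The intervals $[y,\theta y]$ cover $[\theta K,\eta n]$. So every integer in that range is the number of a letter in a slot of one of these templates.

The words obtained from a single template have the values $c+\delta\sum_{m\in P'}k^m$ with $P'\subseteq P$. Here $P$ is the set of exponents at which the slots end, and $\delta$ is the absolute difference of the values of the two possible contents of a slot. So, for a suitable constant $Q$, all points within a fixed distance of $P$ are $(Q,O(1),n)$-covered.

For $\Low(\lambda_i)$, apply the construction to $G^R$ and reverse the templates. The letter numbered $b$ then has place value $k^{b-1}$. Taking the union over all templates, we find that $[0,\eta n]$ is $(Q,O(\lambda_i(n)),n)$-covered.

For $\High(\lambda_i)$, note that $G$ has a chain of length $i$ whose last member is free. For $i=1$ this is the definition of $\ell^*(G)$. For $i\geq2$ it holds for every chain, because $A_i\der uA_ivA_{i-1}v'$ and $L(A_{i-1})$ is infinite. Choose $x$ so that infinitely many $x'$ satisfy $Z\der xA_ix'$. These $x'$ form a context-free language, so their lengths have bounded gaps. For each template we may therefore choose $x'$ with $n-O(1)\leq|xTx'|\leq n$. The letter numbered $b$ now has place value $k^{n-b+O(1)}$. Hence $[(1-\eta)n,n]$ is $(Q,O(\lambda_i(n)),n)$-covered.
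\end{proof}

\subsection{Every level occurs}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $j$ be the level of $G$, which is computable by Section~\ref{level}. Propositions~\ref{lower} and~\ref{upper} give $h_S(n)=\Theta(\lambda_j(n))$; for $j=\infty$ the lower bound is trivial.

The powers of $k$ have $j=0$, and the set of all positive integers has $j=\infty$. For the other values, put $L_0=\Sigma_k$ and
$$L_{i+1}=\{w_1w_2\cdots w_m0^m : m\geq1,\ w_1,\ldots,w_m\in L_i\}.$$
Let $S$ be the set represented by $\{1\}\cup1L_j$. It has the grammar
$$Z\to1\mid1A_j,\qquad A_i\to A_{i-1}A_i0\mid A_{i-1}0\quad(1\leq i\leq j),\qquad A_0\to a\quad(a\in\Sigma_k).$$
To reach Chomsky normal form, introduce variables for the letters and for the words $A_i0$. The resulting grammar $G$ is left-rich, because $A_1$ has the loops $(0,0)$ and $(1,0)$.

In $G^R$, every nontrivial loop has its left part in $0^+$, so $G^R$ is not left-rich. The sequence $A_1,\ldots,A_j$ is a chain of $G^R$. Every member of a chain has a nontrivial loop, and the variables with nontrivial loops form only $j$ classes under mutual reachability. By Lemma~\ref{branching} there is no longer chain. So the level is exactly $j$.
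\end{proof}

\section{Examples and variations}
\label{variations}

\subsection{Sets studied before}

The palindromes, binary antipalindromes, $r$'th powers, and totally balanced words contain, respectively, the patterns
$$1\,e\,e^R\,1,\qquad 1\,e\,\overline e^{\,R}\,0,\qquad(1e)^r,\qquad1\{10,01\}^*0.$$
Each is both left-rich and right-rich. So for each of these sets, all large multiples of the gcd are sums of boundedly many elements. This recovers the finiteness statements in \cite{Banks,CLB,RSS,MNRS,KSS}, and the one for totally balanced numbers in \cite{BLS}, though not their sharp constants. In particular, every positive even integer is a sum of boundedly many binary antipalindromes. The bound of $13$ for this problem in \cite{RSS} depends on a conjecture stated there.

A regular language that is not sparse contains a set $x\{g_0,g_1\}^*y$ with $|g_0|=|g_1|$ and $g_0\neq g_1$ \cite{BHS}. This is a pattern with one block, so it is rich at both ends, and we recover the criterion of Bell, Hare, \& Shallit. A sparse context-free set has no noisy variable and level $0$. Thus only the levels $0$ and $\infty$ occur for automatic sets.

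\subsection{Sets of the same size with different behavior}

Let $w$ range over the nonempty binary words. Each set below, with $1$ adjoined, has $\Theta(\sqrt X)$ elements up to $X$. The last column gives the order of the number of summands needed for the integers up to $X$.
\begin{center}
\begin{tabular}{c|c|c}
Binary representations & Level & Summands \\ \hline
$1\,w\,w^R\,1$ & $\infty$ & $1$ \\
$1\,w\,0^{|w|}$ & $1$ & $\log\log X$ \\
$1\,0^{|w|}\,w$ & $0$ & $\log X$ \\
$1\,0^{|w|}\,w\,0^*$ & $1$ & $\log\log X$
\end{tabular}
\end{center}
The last two rows differ only in whether the noisy variable is free.

\subsection{What cannot be decided}

For automatic sets the least order of a basis is computable \cite{BHS}. Corollary~\ref{decide} cannot be strengthened in that way. Given a context-free language $M\subseteq\{0,1\}^*$, let $S$ consist of $1$, the positive even numbers, and the numbers $[1w1]_2$ with $w\in M$. Then $S$ is a basis of order at most $2$. Its order is $1$ exactly when $M=\{0,1\}^*$, and this is undecidable \cite{HU}. So the undecidability noted in \cite{RSS} does prevent us from computing the exact order, although we can decide its finiteness and compute the growth rate when it is infinite.

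\section{Future work}
\label{future}

We have proved the local--global principle for multiple context-free sets, but the full hierarchy only for context-free sets.

\begin{openproblem}
Does Theorem~\ref{thm2} hold for multiple context-free sets? In particular, can $h_S$ be unbounded for such a set, yet grow more slowly than every $\lambda_j$ with $j$ finite?
\end{openproblem}

The argument in Section~\ref{variations} does not apply to nested-word automata, for which universality is decidable.

\begin{openproblem}
Is the least order computable for a basis whose representations are accepted by a nested-word automaton?
\end{openproblem}

\end{document}
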